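\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\Horb}{H_{\mathrm{orb}}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[The mirror theorem for weighted projective spaces]{A direct proof of the mirror theorem for weighted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

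\begin{abstract}
We give a short proof of Mann's theorem that the orbifold quantum cohomology of a weighted projective space and its mirror Laurent polynomial define isomorphic Frobenius manifolds. The weights are arbitrary.
\begin{itemize}
\item On the A side, each invariant that we need counts a single unobstructed orbifold curve. No localization or $J$-function is used.
\item On the B side, a cyclic symmetry replaces the computation of the Gauss--Manin system.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}

Quantum cohomology and singularity theory both produce Frobenius manifolds in the sense of B.~Dubrovin \cite{Dub}, and mirror symmetry predicts isomorphisms between them. S.~Barannikov \cite{Bar} established such an isomorphism for $\PP^n$. E.~Mann \cite{Mann} extended it to weighted projective spaces. The purpose of this article is to give a simpler proof of Mann's theorem.

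Fix $n\geq1$ and positive integers $w_0,\dots,w_n$, not necessarily coprime. The A side is the quantum cohomology, in the sense of \cite{CR,AGV}, of the stack $\PP(w)=\PP(w_0,\dots,w_n)$. It lives on the orbifold cohomology $\Horb$ of $\PP(w)$. The B side is the canonical Frobenius structure which A.~Douai and C.~Sabbah \cite{DS1} attach to the function
\[
f=u_0+\dots+u_n\qquad\text{on}\qquad U=\Big\{u\in\CC^{n+1}\ \Big|\ \prod_i u_i^{w_i}=1\Big\}.
\]

\begin{thm}[Quantum correspondence]\label{thm:main}
The genus $0$ Gromov--Witten potential of $\PP(w)$ converges near $0\in\Horb$. The germ of Frobenius manifold that it defines is isomorphic to the canonical Frobenius structure on the base of a universal unfolding of $f$.
\end{thm}

The two other main results of \cite{Mann} come out of the same proof.

\begin{cor}[Classical correspondence]\label{cor:classical}
With its orbifold cup product and Poincar\'e pairing, $\Horb$ is isomorphic as a graded Frobenius algebra to $\gr^{\cN}\big(\Omega^n(U)/df\wedge\Omega^{n-1}(U)\big)$, where $\cN_\bullet$ is the Newton filtration.
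\end{cor}

\begin{cor}[Reconstruction]\label{cor:reconstruction}
An explicit recursion computes the genus $0$ potential of $\PP(w)$ from the $3$-point invariants having $c_1(\cO(1))$ as an insertion.
\end{cor}

The main difficulty is to find the quantum multiplication by $c_1(\cO(1))$. In \cite{Mann} it is taken from T.~Coates, A.~Corti, Y.-P.~Lee and H.-H.~Tseng \cite{CCLT}, who deduce it from the small $J$-function, itself computed by localization on a space of parametrized curves. Later approaches go through the mirror theorem for toric stacks \cite{CCIT}, quasimap wall-crossing \cite{CCK}, the quantum Kirwan map \cite{GW} or Seidel representations \cite{TW}. We use none of these. A degree count leaves only curves of very small degree, and exactly one such curve joins two given distinct coordinate points. When two distinct points are not available, associativity reduces the question to the count of one constant map. The closest earlier arguments are the direct computations of Y.~Ruan in $\PP(1,1,2,2,2)$ \cite[Example 5.3.1]{Ruan} and of D.~Abramovich, T.~Graber and A.~Vistoli for weighted projective lines \cite[Section 9]{AGV}.

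On the B side, \cite{Mann} follows \cite{DS2}, where a basis of the Brieskorn lattice is constructed and then identified with M.~Saito's canonical one by computing the $V$-filtration and the complex conjugation. We only use the general construction of \cite{DS1}. The symmetry $u\mapsto\zeta u$, familiar from the study of the Lefschetz thimbles of $f$ (\textit{cf.} \cite{Iri}), forces the grading operator to be diagonal in the powers of $f$. Finally, the classical correspondence is obtained by passing to graded rings, so that no obstruction bundle has to be computed.

Section~\ref{sec:frob} reduces the theorem to a comparison of initial conditions. Sections~\ref{sec:orb} and~\ref{sec:quantum} compute them on the A side, and Section~\ref{sec:B} on the B side. The correspondences are proved in Section~\ref{sec:corr}.

\section{Recalls on Frobenius manifolds}\label{sec:frob}

\subsection{Initial conditions}
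In flat coordinates centered at the base point, the germs of Frobenius manifolds considered here consist of
\begin{itemize}
\item a vector space $T$ with a non-degenerate symmetric form $g$ and a vector $e$;
\item an Euler field $\fE(t)=\fE(0)+(\id-A_\infty)t$, where $A_\infty\in\mathrm{End}(T)$;
\item a potential $\Phi(t)$, taken without terms of degree $\leq2$.
\end{itemize}
The product defined by $g(y\star_t z,v)=\partial_y\partial_z\partial_v\Phi(t)$ is associative with unit $e$, and $\fE\Phi=(3-n)\Phi$ up to terms of degree $\leq 2$. We allow $\Phi$ to be a formal series. The \emph{initial conditions} are the algebra $(T,\star_0)$ together with $g$, $\fE(0)$ and $A_\infty$.

The next statement is a form of the uniqueness theorems of \cite{Dub,HM}. Its proof is the WDVV induction of \cite{KM} and \cite[Section 5]{Mann}, written without coordinates.

\begin{prop}\label{prop:unique}
If $\xi=\fE(0)$ generates the algebra $(T,\star_0)$, then $\Phi$ is determined recursively by the initial conditions.
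\end{prop}

\begin{proof}
Let $\Phi_r$ be the $r$-th derivative of $\Phi$ at $0$, a symmetric $r$-linear form. The form $\Phi_3$ is given. Let $r\geq4$. We write $\equiv$ for equality up to explicit expressions in the initial conditions and $\Phi_3,\dots,\Phi_{r-1}$, and $yz$ for $y\star_0z$. The unit axiom gives $\Phi_r(e,\dots)=0$. Homogeneity, differentiated $r-1$ times, gives $\Phi_r(\xi,\dots)\equiv0$. Differentiating $g(\xi\star_ty,z\star_tv)=g(y\star_tz,\xi\star_tv)$ a total of $r-3$ times gives
\[
\Phi_r(\xi y,z,v,\dots)+\Phi_r(\xi,y,zv,\dots)\equiv\Phi_r(y,z,\xi v,\dots)+\Phi_r(yz,\xi,v,\dots).
\]
Hence $\Phi_r(\xi y,z,v,\dots)\equiv\Phi_r(y,z,\xi v,\dots)$. Iterating, we get $\Phi_r(\xi^k,z,v,\dots)\equiv\Phi_r(e,z,\xi^kv,\dots)=0$. The powers of $\xi$ span $T$, so $\Phi_r$ is determined.
\end{proof}

\subsection{The initial conditions common to both sides}
We use the numbers of \cite{DS2}, indexed by all of $\ZZ$.

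\begin{notation}
Put $\mu=\sum w_i$, $m=\max w_i$ and $w^w=\prod w_i^{w_i}$. Let
\[
S=\bigcup_{i}\tfrac1{w_i}\ZZ,\qquad I(s)=\{i\mid sw_i\in\ZZ\}.
\]
Let $(s_k)_{k\in\ZZ}$ be the nondecreasing list of the elements of $S$ in which $s$ is repeated $|I(s)|$ times, indexed so that $s_0=\dots=s_n=0$. Then $s_{k+\mu}=s_k+1$. Counting the fractions $\ell/w_i$ between $0$ and $s$, we see that $s\in S$ first occurs at the index
\[
k(s)=\sum_i\lceil sw_i\rceil .
\]
The number $\sigma_k=k-\mu s_k$ depends only on $k$ modulo $\mu$. The least positive element of $S$ is $1/m$, and consecutive elements of $S$ differ by at most $1/m$. We write $\{\cdot\}$ for the fractional part.
\end{notation}

We will show that on both sides the initial conditions are
\begin{equation}\label{eq:model}
\begin{gathered}
R=\CC[x]/(w^wx^\mu-1),\qquad \fE(0)=\mu x,\\
A_\infty x^k=\sigma_kx^k,\qquad g(x^k,1)=\frac{\delta_{k,n}}{w_0\cdots w_n}\qquad(0\leq k<\mu).
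\end{gathered}
\end{equation}
The last formula determines $g$, because $g(y,z)=g(yz,1)$.

\section{Orbifold cohomology of weighted projective spaces}\label{sec:orb}

The stack $\PP(w)$ is the quotient of $\CC^{n+1}\setminus\{0\}$ by $\CC^*$ acting with weights $w_i$. A map $\varphi:C\to\PP(w)$ is a line bundle $L=\varphi^*\cO(1)$ with sections $y_l\in H^0(C,L^{w_l})$, $0\leq l\leq n$, having no common zero. The tangent bundle is the quotient of $\bigoplus_l\cO(w_l)$ by $\cO$ (Euler sequence). Put $p=c_1(\cO(1))$, so that $c_1(T\PP(w))=\mu p$.

The components of the inertia stack, or sectors, are indexed by $s\in S/\ZZ$. We denote by $X_s$ the sector whose automorphism acts on $\cO(1)$ by $\exp(-2\pi\sqrt{-1}\,s)$. It is the weighted projective space with weights $(w_i)_{i\in I(s)}$, and its age is
\[
\sum_i\{-sw_i\}=k(s)-\mu s.
\]
Its cohomology has the basis $p^j\one_s$, $0\leq j<|I(s)|$, where $\one_s$ is the unit class \cite{Kaw}. We grade $\Horb=\bigoplus_sH^*(X_s,\CC)$ by half the orbifold degree, that is, $\deg p^j\one_s=j+\age X_s$. For $k\in\ZZ$ put
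\[
e_k=p^{\,k-k(s_k)}\one_{s_k}.
\]
Then $e_{k+\mu}=e_k$, the classes $e_0,\dots,e_{\mu-1}$ form a basis of $\Horb$, and
\[
\deg e_k=\sigma_k,\qquad e_k=p^k\quad(0\leq k\leq n).
\]

The Poincar\'e pairing $g$ pairs $H^*(X_s)$ with $H^*(X_{-s})$ by integration over the stack $X_s$. For $i\in I(s)$, the $i$-th coordinate point $P_i$ lies in $X_s$. It is cut out transversally by the other coordinates and has $w_i$ automorphisms. Thus its class satisfies
\begin{equation}\label{eq:point}
[P_i]_s=\Big(\prod_{l\in I(s)\setminus\{i\}}w_lp\Big)\one_s,\qquad g(\one_{-s},[P_i]_s)=\frac1{w_i}.
\end{equation}
In particular $g(p^n,1)=1/(w_0\cdots w_n)$.

\section{Orbifold quantum cohomology of weighted projective spaces}\label{sec:quantum}

\subsection{The orbifold Gromov--Witten invariants}
We use the theory of \cite{AGV}, with the conventions of \cite[Section 2]{CCLT}. The invariant $\langle\gamma_1,\dots,\gamma_r\rangle_d$ is an integral over the virtual class of the stack of $r$-pointed genus $0$ twisted stable maps with $\deg L=d$. These maps are representable, the nodes are balanced, and the marked gerbes are not trivialized. A marking has \emph{type} $s$ if it is sent to $X_s$; the age of $L$ there is then $\{-s\}$. We need the following general facts.

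\begin{enumerate}
\item[(A1)] The invariants satisfy the unit, divisor and WDVV equations. For homogeneous classes they vanish unless $\sum\deg\gamma_j=\mu d+n-3+r$. The $3$-point invariants of degree $0$ define the orbifold cup product $\cup$, and $p\,\cup$ is the ordinary multiplication by $p$ on each sector.
\item[(A2)] Near a map with $H^1(C,\varphi^*T\PP(w))=0$, the moduli stack is smooth of the expected dimension and the virtual class is the fundamental class. By the Euler sequence, this applies if $H^1(C,L^{w_l})=0$ for all $l$.
\item[(A3)] Let $C$ be a smooth twisted curve with coarse space $\pi:C\to\PP^1$. A line bundle $M$ on $C$ is determined by its degree and its ages. It has the same cohomology as the line bundle $\pi_*M$, and $\deg\pi_*M=\deg M-\sum_z\age_zM$.
\end{enumerate}

Apply (A3) to each component of a nodal curve. The two ages at a node add up to an integer, so any map of degree $d$ with markings of types $a_1,\dots,a_r$ satisfies
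\begin{equation}\label{eq:congruence}
d+a_1+\dots+a_r\in\ZZ.
\end{equation}

The potential is $\Phi^{GW}(t)=\sum_{r\geq3}\sum_d\langle t,\dots,t\rangle_d/r!$, with $r$ insertions in the $r$-th term. As in \cite{Mann}, the Novikov variable is set to $1$; by (A1), only one $d$ contributes to each Taylor coefficient. By (A1) again, $\Phi^{GW}$ defines a formal Frobenius manifold with
\[
\fE(0)=\mu p,\qquad A_\infty e_k=\sigma_ke_k.
\]
We write $\star$ for its product at $t=0$.

\subsection{Computation of some orbifold Gromov--Witten invariants}

\begin{lem}\label{lem:selection}
For $j,k\in\ZZ$, the product $e_j\star e_k$ is a multiple of $e_{j+k}$, and only maps of degree $s_{j+k}-s_j-s_k$ contribute to it.
\end{lem}

\begin{proof}
Suppose that the contribution of degree $d$ is nonzero, and put $s=s_j+s_k+d$. By \eqref{eq:congruence} the contribution lies in $H^*(X_s)$, which is spanned by the $e_l$ with $s_l=s$. By (A1) it has degree $\sigma_j+\sigma_k-\mu d=j+k-\mu s$. Since such an $e_l$ has degree $l-\mu s$, we must have $l=j+k$.
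\end{proof}

The next lemma generalizes the fact that one line passes through two points of $\PP^n$.

\begin{lem}\label{lem:count}
Let $a<b$ be consecutive elements of $S$ and put $d=b-a$. If $i\in I(a)$, $j\in I(b)$ and $i\neq j$, then
\[
\big\langle[P_i]_a,[P_j]_{-b}\big\rangle_d=\frac1{d\,w_iw_j}.
\]
\end{lem}

\begin{proof}
Consider stable maps of degree $d$ with markings $z_1,z_2$ of types $a,-b$. By \eqref{eq:point}, the integrand is the Euler class of the vector bundle with fiber
\[
\bigoplus_{l\in I(a)\setminus\{i\}}L^{w_l}|_{z_1}\ \oplus\bigoplus_{l\in I(b)\setminus\{j\}}L^{w_l}|_{z_2}.
\]
(The isotropy groups of the markings act trivially on these lines.) The values of the $y_l$ define a section of this bundle. Its zero locus $Z$ consists of the maps sending $z_1$ to $P_i$ and $z_2$ to $P_j$.

\emph{Every map in $Z$ has smooth source.} A node would cut the source into two connected pieces. Both have positive degree: by stability for a piece with at most one marking, and because $P_i\neq P_j$ for a piece with both. Let $C'$ be the piece not containing $z_2$. Its degree $d'$ satisfies $0<d'<d$. Apply \eqref{eq:congruence} to $C'$, regarding the node as a marking. If $z_1\in C'$, we get $a+d'\in S$, although $a<a+d'<b$. Otherwise we get $d'\in S$, although $0<d'<d\leq1/m$. Both are impossible.

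\emph{The locus $Z$ is one point with $dw_iw_j$ automorphisms.} By representability, a smooth source $C$ is $\PP^1$ with orbifold points $z_1=0$ and $z_2=\infty$ whose orders are the denominators of $a$ and $b$. By (A3), $L$ is the line bundle of the fractional divisor $-a[0]+b[\infty]$. Hence
\[
\pi_*L^{w_l}=\cO_{\PP^1}\big(-\lceil aw_l\rceil[0]+\lfloor bw_l\rfloor[\infty]\big).
\]
This bundle has degree $\geq-1$, so $H^1(C,L^{w_l})=0$. Its sections are spanned by the monomials $z^\ell$ with $aw_l\leq\ell\leq bw_l$. As $a$ and $b$ are consecutive, no integer lies strictly between $aw_l$ and $bw_l$. Therefore
\[
y_l=\alpha_lz^{aw_l}+\beta_lz^{bw_l},
\]
where $\alpha_l$ occurs only for $l\in I(a)$ and $\beta_l$ only for $l\in I(b)$. The vectors $(\alpha_l)$ and $(\beta_l)$ are homogeneous coordinates of $\varphi(0)$ and $\varphi(\infty)$. So a map in $Z$ has $\alpha_i,\beta_j\neq0$ and all other coefficients zero. Conversely, since $i\neq j$, any such choice gives sections without common zero, and thus a map in $Z$.

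The automorphism group of $(C,z_1,z_2,L)$ is $(\CC^*)^2$, formed by the rotations $z\mapsto\rho z$ and the scalars $\lambda$ acting on $L$. It multiplies $(\alpha_i,\beta_j)$ by $(\rho^{aw_i}\lambda^{w_i},\rho^{bw_j}\lambda^{w_j})$. This is an isogeny of $(\CC^*)^2$ of degree $(b-a)w_iw_j$. So there is a single orbit, and its stabilizer has order $dw_iw_j$.

\emph{The zero is transverse.} The moduli stack is smooth at this point by (A2). The components of our section are the $\alpha_l$ with $l\neq i$ and the $\beta_l$ with $l\neq j$. They can be varied freely near $0$, because having no common zero is an open condition on the $y_l$. So the differential of the section is surjective, and the integral is $1/(dw_iw_j)$.
\end{proof}

We can now recover the formula of \cite[Theorem 1.1]{CCLT}.

\begin{prop}\label{prop:mult}
For every $k\in\ZZ$,
\[
p\star e_k=
\begin{cases}
e_{k+1}&\text{if }s_{k+1}=s_k,\\[2pt]
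\Big(\prod_{l\in I(s_k)}w_l^{-1}\Big)e_{k+1}&\text{if }s_{k+1}>s_k.
\end{cases}
\]
\end{prop}

\begin{proof}
Put $a=s_k$, $b=s_{k+1}$ and $d=b-a$. We have $p=e_1$ and $s_1=0$. By Lemma~\ref{lem:selection}, $p\star e_k$ is a multiple of $e_{k+1}$ and only the degree $d$ contributes. If $d=0$, then $p\star e_k=p\cup e_k=e_{k+1}$. Assume $d>0$, so that $e_k=p^{|I(a)|-1}\one_a$ and $e_{k+1}=\one_b$. By \eqref{eq:point}, it suffices to show that
\begin{equation}\label{eq:goal}
p\star[P_i]_a=\one_b/w_i\qquad\text{for some }i\in I(a).
\end{equation}

\emph{First case: there are $i\in I(a)$ and $j\in I(b)$ with $i\neq j$.} The divisor equation and Lemma~\ref{lem:count} give
\[
g\big(p\star[P_i]_a,[P_j]_{-b}\big)=d\cdot\frac1{dw_iw_j}=g\big(\one_b/w_i,[P_j]_{-b}\big),
\]
which proves \eqref{eq:goal}.

\emph{Second case: $I(a)=I(b)=\{i\}$.} Here $dw_i$ is a positive integer and $d\leq1/m$, so $w_i=m$ and $d=1/m$. No other weight equals $m$, since its index would lie in $I(a)$. Thus $I(-1/m)=\{i\}$ and $e_{-1}=\one_{-1/m}$. As $|I(0)|\geq2$, the first case applies to the pair $-1/m<0$ and gives
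\[
p\star e_{-1}=\tfrac1m\,\one_0.
\]

We claim that $e_{-1}\star\one_b=\one_a$. By Lemma~\ref{lem:selection}, this product is a multiple of $\one_a$, computed by maps of degree $0$ with markings of types $-1/m$, $b$, $-a$. The source of such a map is smooth, and these data determine $(C,L)$. The bundle $L^m$ is trivial. For $l\neq i$, the ages of $L^{w_l}$ add up to
\[
\frac{w_l}m+\{-bw_l\}+\{aw_l\}=\lceil bw_l\rceil-\lfloor aw_l\rfloor=1,
\]
because $[aw_l,bw_l]$ contains no integer. So $\pi_*L^{w_l}=\cO_{\PP^1}(-1)$. It follows that there is exactly one map: $y_i$ is a nonzero constant and the other $y_l$ vanish. It has $m$ automorphisms, and (A2) applies to it. Hence $g(e_{-1}\star\one_b,\one_{-a})=1/m=g(\one_a,\one_{-a})$, which proves the claim.

By associativity, $p\star\one_a=(p\star e_{-1})\star\one_b=\one_b/m$. This is \eqref{eq:goal}.
\end{proof}

\begin{cor}\label{cor:A}
The map $x\mapsto p$ identifies \eqref{eq:model} with the initial conditions of the A side.
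\end{cor}

\begin{proof}
By Proposition~\ref{prop:mult}, $p^{\star k}$ is a nonzero multiple of $e_k$. So the $p^{\star k}$ with $0\leq k<\mu$ form a basis, and $A_\infty p^{\star k}=\sigma_kp^{\star k}$. Each index $l$ belongs to $I(s)$ for exactly $w_l$ values of $s\in S\cap[0,1)$, whence $p^{\star\mu}=1/w^w$. Among $e_0,\dots,e_{\mu-1}$, only $e_n=p^{\star n}$ pairs nontrivially with $1$, and the value is $1/(w_0\cdots w_n)$.
\end{proof}

\section{Frobenius structure associated to the Laurent polynomial $f$}\label{sec:B}

\subsection{The canonical Frobenius structure}
We recall the definition from \cite[Section 3 and Appendix B]{DS1}. Summaries can be found in \cite[Section 3]{Dou} and at the beginning of \cite[Section 5]{DS2}.

Let $h$ be a convenient and non-degenerate Laurent polynomial on an $n$-dimensional torus $Y$. Its Gauss--Manin system is
\[
G=\Omega^n(Y)[\tau^{\pm1}]\big/(d-\tau\,dh\wedge)\,\Omega^{n-1}(Y)[\tau^{\pm1}],
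\]
on which $\partial_\tau$ acts as $\partial/\partial\tau-h$. The Brieskorn lattice $G_0$ is the image of $\Omega^n(Y)[\tau^{-1}]$, and $G_0/\tau^{-1}G_0$ is $\Omega_h:=\Omega^n(Y)/dh\wedge\Omega^{n-1}(Y)$.

Let $V_\bullet$ be the Malgrange--Kashiwara filtration at $\tau=0$. Put $H=\bigoplus_{0\leq\alpha<1}H_\alpha$ with $H_\alpha=\gr^V_\alpha G$. Each $H_\alpha$ carries the nilpotent operator $N=-(\tau\partial_\tau+\alpha)$, a Hodge filtration $F^q$ induced by $\tau^{n-q}G_0$, and a weight filtration $W_\bullet$ which is a shift of the monodromy filtration of $N$. The space $H$ is identified with the space of multivalued flat sections of $G$: a vector $v\in H_\alpha$ corresponds to a section with leading term $\tau^{\alpha+N}v$. The flat sections form the local system $H^n(Y,\{\mathrm{Re}\,\tau h\gg0\};\CC)$, so $H$ has a complex conjugation $\kappa$. Since the monodromy is real, $\kappa$ maps $H_\alpha$ to $H_{\{-\alpha\}}$ and commutes with $\sqrt{-1}\,N$.

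M.~Saito's opposite filtration \cite{Sai} is
\begin{equation}\label{eq:saito}
H^\bullet=\sum_q\kappa(F^q)\cap W_{n+q-\bullet}.
\end{equation}
It corresponds to a unique $\tau\partial_\tau$-stable $\CC[\tau]$-lattice $G_\infty$ such that $\tau^\bullet G_\infty$ induces $H^\bullet$. The space $G_0\cap G_\infty$ projects isomorphically onto $\Omega_h$, and on it $-\tau\partial_\tau=\tau A_0+A_\infty$ with constant endomorphisms $A_0$ and $A_\infty$. This defines $A_\infty(h)\in\mathrm{End}(\Omega_h)$, compatibly with isomorphisms of pairs $(Y,h)$. The construction has the following properties.

\begin{enumerate}
\item[(B1)] The operator $A_\infty(h)$ is semisimple. The sum of its eigenspaces with eigenvalue $\leq\beta$ is the step $\cN_\beta\Omega_h$ of the Newton filtration \cite[Theorem 4.5 and Appendix B]{DS1}.
\item[(B2)] An invariant volume form $\omega_0$ on $Y$ is primitive and homogeneous of degree $0$, and defines the canonical Frobenius structure on the base of a universal unfolding of $h$ \cite[Sections 3 and 4.d]{DS1}. Its algebra at the origin is the Jacobian algebra of $h$, identified with $\Omega_h$ by $y\mapsto y\omega_0$. The other initial conditions are $\fE(0)=[h]$, the operator $A_\infty(h)$ and the residue pairing.
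\end{enumerate}
When the critical points are non-degenerate, the residue pairing is $g(y,z)=\sum yz/\Hess(h)$. The sum runs over the critical points, and the Hessian determinant is taken in coordinates in which $\omega_0$ is the standard volume form.

Now consider $f$, and put $\delta=\gcd(w_0,\dots,w_n)$. The variety $U$ has $\delta$ components, each a translate of the torus with character lattice $\ZZ^{n+1}/\ZZ(w/\delta)$. On each of them, the exponents $b_0,\dots,b_n$ of $u_0,\dots,u_n$ satisfy, up to a scalar, the single linear relation $\sum w_ib_i=0$. So the Newton polyhedron of $f$ is a simplex with $0$ in its interior, and the vertices of each proper face are linearly independent. Thus $f$ is convenient and non-degenerate. All the constructions above are applied component by component, and the Frobenius manifold of $f$ is the product of those of the components. As in \cite{Mann}, the volume form is
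\[
\omega_0=\frac{\frac{du_0}{u_0}\wedge\dots\wedge\frac{du_n}{u_n}}{d\big(\prod_iu_i^{w_i}\big)}\bigg|_U .
\]

\subsection{The Jacobian algebra and its Newton filtration}

\begin{lem}\label{lem:jacobian}
The Jacobian algebra of $f$, the class $[f]$ and the residue pairing are the $R$, $\fE(0)$ and $g$ of \eqref{eq:model}. Moreover, $\cN_\beta R$ is spanned by the $x^k$ with $\sigma_k\leq\beta$.
\end{lem}

\begin{proof}
The vector fields $w_i^{-1}u_i\partial_{u_i}-w_j^{-1}u_j\partial_{u_j}$ span the tangent bundle of $U$. So the Jacobian ideal identifies all the $u_i/w_i$ with one element $x$. The quotient is $R$, and $[f]=\mu x$.

In the coordinates $\log u_1,\dots,\log u_n$, the form $\omega_0$ is $\pm w_0^{-1}$ times the standard volume form. Hence at the critical point $u_i=w_ix$ we have
\[
\Hess(f)=w_0^2\det\Big(u_i\delta_{i,j}+\frac{u_0w_iw_j}{w_0^2}\Big)_{1\leq i,j\leq n}
=u_0\cdots u_n\sum_{i=0}^n\frac{w_i^2}{u_i}=\mu\,w_0\cdots w_n\,x^n.
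\]
Summing $x^k/\Hess(f)$ over the $\mu$ roots of $w^wx^\mu=1$ gives the formula for $g(x^k,1)$.

Let $\ba\in\ZZ^{n+1}$, and put $k=\sum a_i$ and $s=\min a_i/w_i\in S$. The vector $\ba-sw$ has nonnegative entries, one of which is zero. So the monomial $u^{\ba}$ has Newton degree $\sum(a_i-sw_i)=k-\mu s$ on every component of $U$. The locally constant functions are spanned by the powers of $u^{w/\delta}$, so $\cN_\beta\cO(U)$ is spanned by the monomials of Newton degree $\leq\beta$.

The image of $u^{\ba}$ in $R$ is a nonzero multiple of $x^k$. From $a_i\geq\lceil sw_i\rceil$ we get $k\geq k(s)$, that is, $s\leq s_k$. Thus $u^{\ba}$ has Newton degree at least $\sigma_k$. Equality holds if $a_i\geq\lceil s_kw_i\rceil$ for all $i$, and such a vector with sum $k$ exists because $k\geq k(s_k)$.
\end{proof}

\subsection{The operator $A_\infty$}

\begin{lem}\label{lem:rotation}
Let $h$ be as above and $|c|=1$. Then $A_\infty(ch)=A_\infty(h)$ on $\Omega_{ch}=\Omega_h$.
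\end{lem}

\begin{proof}
Substituting $c\tau$ for $\tau$ gives a bijection from the Gauss--Manin system of $h$ to that of $ch$. It commutes with $\tau\partial_\tau$, preserves $V_\bullet$ and the $\tau^kG_0$, and induces the identity of $\Omega_h$. So it identifies the spaces $H_\alpha$ together with $N$, $F^\bullet$ and $W_\bullet$.

Write $c=\exp(\sqrt{-1}\,\vartheta)$ with $\vartheta$ real. The substitution sends real flat sections to real flat sections, and changes the leading term $\tau^{\alpha+N}v$ into $\tau^{\alpha+N}\Theta v$, where
\[
\Theta|_{H_\alpha}=\exp(\sqrt{-1}\,\vartheta\alpha)\exp(\sqrt{-1}\,\vartheta N).
\]
The conjugation for $ch$ is therefore $\Theta\kappa\Theta^{-1}$. As $\kappa$ commutes with $\sqrt{-1}\,N$ and permutes the $H_\alpha$, the two conjugations differ by a scalar on each $H_\alpha$. Since $F^q$ is a direct sum of subspaces of the $H_\alpha$, its conjugate is the same for both. Hence the filtrations \eqref{eq:saito} agree, and so do the lattices $G_\infty$ and the operators $A_\infty$.
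\end{proof}

\begin{cor}\label{cor:B}
The initial conditions of the B side are \eqref{eq:model}.
\end{cor}

\begin{proof}
By (B2) and Lemma~\ref{lem:jacobian}, only $A_\infty$ remains to be found. Let $\zeta$ be a primitive $\mu$-th root of unity. The automorphism $\psi(u)=\zeta u$ of $U$ preserves $\omega_0$, and $\psi^*f=\zeta f$. By Lemma~\ref{lem:rotation},
\[
\psi^*\circ A_\infty(f)=A_\infty(\zeta f)\circ\psi^*=A_\infty(f)\circ\psi^*.
\]
Now $\psi^*x^k=\zeta^kx^k$, and these $\mu$ eigenvalues are distinct. So each $x^k$ is an eigenvector of $A_\infty(f)$. By (B1), its eigenvalue is the least $\beta$ with $x^k\in\cN_\beta R$. This is $\sigma_k$ by Lemma~\ref{lem:jacobian}.
\end{proof}

\section{Correspondences}\label{sec:corr}

Let $\Xi:(\Horb,\star)\to R$ be the algebra isomorphism sending $p$ to $x=[f]/\mu$.

\subsection{Proof of the quantum correspondence}
By Corollaries~\ref{cor:A} and~\ref{cor:B}, $\Xi$ identifies the initial conditions of the two sides, and $\fE(0)=\mu x$ generates $R$. By Proposition~\ref{prop:unique}, $\Xi$ identifies $\Phi^{GW}$ with the Taylor series, in flat coordinates, of the potential of the B side. That potential is holomorphic, so $\Phi^{GW}$ converges near $0$. The map $\Xi$ then preserves the metrics, the units, the Euler fields and the products near the origin. This proves Theorem~\ref{thm:main}.

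The $3$-point invariants with an insertion $p$ give the operator $p\,\star$. They therefore give the whole product $\star$, since $p$ is a generator. The recursion of Proposition~\ref{prop:unique} then computes $\Phi^{GW}$. This proves Corollary~\ref{cor:reconstruction}.\qed

\subsection{Proof of the classical correspondence}
Filter $\Horb$ by the subspaces spanned by the classes of degree $\leq\beta$. By (A1), maps of degree $d$ contribute to $e_j\star e_k$ in degree $\sigma_j+\sigma_k-\mu d$. So $\star$ respects the filtration, and the associated graded algebra is $(\Horb,\cup)$. Since $\Xi(e_k)$ is a nonzero multiple of $x^k$, Lemma~\ref{lem:jacobian} shows that $\Xi$ carries this filtration to the Newton filtration. Hence
\[
\gr\,\Xi:(\Horb,\cup)\longrightarrow\gr^{\cN}R\simeq\gr^{\cN}\big(\Omega^n(U)/df\wedge\Omega^{n-1}(U)\big)
\]
is an isomorphism of graded algebras. Finally, $\Xi$ is an isometry, and the Poincar\'e pairing only pairs degree $\beta$ with degree $n-\beta$. So $\gr\,\Xi$ carries it to the pairing induced by the residue on $\gr^{\cN}_\beta R\times\gr^{\cN}_{n-\beta}R$. This proves Corollary~\ref{cor:classical}.\qed

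\begin{thebibliography}{CCLT09}

\bibitem[AGV08]{AGV}
D.~Abramovich, T.~Graber and A.~Vistoli.
Gromov--Witten theory of Deligne--Mumford stacks.
\emph{Amer. J. Math.} 130 (2008), 1337--1398.

\bibitem[Bar00]{Bar}
S.~Barannikov.
Semi-infinite Hodge structures and mirror symmetry for projective spaces.
arXiv:math/0010157.

\bibitem[CCK14]{CCK}
D.~Cheong, I.~Ciocan-Fontanine and B.~Kim.
Orbifold quasimap theory.
arXiv:1405.7160.

\bibitem[CCIT15]{CCIT}
T.~Coates, A.~Corti, H.~Iritani and H.-H.~Tseng.
A mirror theorem for toric stacks.
\emph{Compos. Math.} 151 (2015), 1878--1912.

\bibitem[CCLT09]{CCLT}
T.~Coates, A.~Corti, Y.-P.~Lee and H.-H.~Tseng.
The quantum orbifold cohomology of weighted projective spaces.
\emph{Acta Math.} 202 (2009), 139--193.

\bibitem[CR02]{CR}
W.~Chen and Y.~Ruan.
Orbifold Gromov--Witten theory.
In \emph{Orbifolds in mathematics and physics}, Contemp. Math. 310, Amer. Math. Soc., 2002, 25--85.

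\bibitem[Dou05]{Dou}
A.~Douai.
Construction de vari\'et\'es de Frobenius via les polyn\^omes de Laurent: une autre approche.
arXiv:math/0510437.

\bibitem[DS03]{DS1}
A.~Douai and C.~Sabbah.
Gauss--Manin systems, Brieskorn lattices and Frobenius structures (I).
\emph{Ann. Inst. Fourier} 53 (2003), 1055--1116.

\bibitem[DS04]{DS2}
A.~Douai and C.~Sabbah.
Gauss--Manin systems, Brieskorn lattices and Frobenius structures (II).
In \emph{Frobenius manifolds}, Aspects Math. E36, Vieweg, 2004, 1--18.

\bibitem[Dub96]{Dub}
B.~Dubrovin.
Geometry of 2D topological field theories.
In \emph{Integrable systems and quantum groups}, Lecture Notes in Math. 1620, Springer, 1996, 120--348.

\bibitem[GW12]{GW}
E.~Gonz\'alez and C.~Woodward.
Quantum cohomology and toric minimal model programs.
arXiv:1207.3253.

\bibitem[HM04]{HM}
C.~Hertling and Yu.~Manin.
Unfoldings of meromorphic connections and a construction of Frobenius manifolds.
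In \emph{Frobenius manifolds}, Aspects Math. E36, Vieweg, 2004, 113--144.

\bibitem[Iri09]{Iri}
H.~Iritani.
An integral structure in quantum cohomology and mirror symmetry for toric orbifolds.
arXiv:0903.1463.

\bibitem[Kaw73]{Kaw}
T.~Kawasaki.
Cohomology of twisted projective spaces and lens complexes.
\emph{Math. Ann.} 206 (1973), 243--248.

\bibitem[KM94]{KM}
M.~Kontsevich and Yu.~Manin.
Gromov--Witten classes, quantum cohomology, and enumerative geometry.
\emph{Comm. Math. Phys.} 164 (1994), 525--562.

\bibitem[Man06]{Mann}
E.~Mann.
Orbifold quantum cohomology of weighted projective spaces.
arXiv:math/0610965.

\bibitem[Rua00]{Ruan}
Y.~Ruan.
Stringy geometry and topology of orbifolds.
arXiv:math/0011149.

\bibitem[Sai89]{Sai}
M.~Saito.
On the structure of Brieskorn lattice.
\emph{Ann. Inst. Fourier} 39 (1989), 27--72.

\bibitem[TW12]{TW}
H.-H.~Tseng and D.~Wang.
Seidel representations and quantum cohomology of toric orbifolds.
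arXiv:1211.3204.

\end{thebibliography}
\end{document}
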